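# Uniform Approximation by Algebro-Geometric Solutions for the Fokas–Lenells Hierarchy

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every smooth spatially periodic solution of finitely many flows of the Fokas–Lenells (FL) hierarchy is a limit of algebro-geometric solutions with the same period. The convergence is uniform in space and in all the time variables, with all derivatives. No smallness or genericity is assumed, and the spectral curve may be singular. We also show that the approximation cannot be uniform over the whole hierarchy.

## 1 Introduction

The FL equation
$$q_{xt}-q_{xx}\mp i|q|^2q_x-2iq_x+q=0\tag{1.1}$$
is a gauge equivalent form of the generalized nonlinear Schrödinger (NLS) equation found by Fokas [7]. It is associated with the Kaup–Newell spectral problem, and Lenells and Fokas [15] developed its inverse scattering theory. Fokas and Himonas [8] studied well-posedness on the circle. Wright [18] constructed homoclinic orbits, and solutions on elliptic backgrounds are analysed in [6].

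Zhao, Fan and Hou [20] solved the Cauchy problem for the FL hierarchy in theta functions. Their initial data solve a stationary equation of the hierarchy, their curve is nonsingular, and their divisors are nonspecial. For each genus such data form a finite-dimensional family. It is natural to ask how much of the general periodic problem these solutions describe.

Density of finite-gap potentials is known for Hill's operator [16] and for Dirac operators [5, 13]. For the focusing NLS equation, Grinevich [9] obtained approximations with the same period on bounded time intervals. Levitan [14] approximated a class of infinite-gap Schrödinger potentials uniformly in $x\in\mathbb R$. Density of initial data gives no control for large times, because closing a small gap changes the frequencies of the remaining ones.

The purpose of this paper is to obtain approximations valid for all times and for several flows at once. For every smooth periodic solution $q$ of $k$ flows we construct algebro-geometric solutions $q_N$ with the same period such that (cf. Theorem 5.1)
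$$\sup_{(x,t_1,\dots,t_k)\in\mathbb R^{k+1}}|\partial^\alpha(q_N-q)|\to0\qquad\text{for every }\alpha .$$
To our knowledge this is new even for (1.1). Finitely many flows cannot be replaced by all of them (cf. Theorem 5.2).

The proof closes the remote gaps and adjusts finitely many others so that the low frequencies are preserved exactly. The adjustment is possible because normalized differentials on an infinite-genus curve satisfy no quadratic relation (Lemma 4.3).

Several tools come from earlier work. We use the isoperiodic deformations of Grinevich and Schmidt [10], and a residue argument in the spirit of Krichever's work on frequency maps [12]. Time averages are used as by Johnson and Moser [11], and local parametrices as by Deift and Zhou [4]. Riemann–Hilbert formulations of periodic problems appear in [3, 17]. Our a priori bound is related to the amplitude formulas of Wright [19] and the $H^1$ bounds of Bahouri and Perelman [1], and it uses the localization of imaginary Dirichlet eigenvalues found in [1].

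Section 2 introduces the hierarchy and proves uniform bounds. Section 3 constructs the Abelian integrals and bounds the Baker–Akhiezer function. Section 4 deforms the curve, and Section 5 contains the main theorems.

## 2 The Fokas–Lenells Hierarchy, Monodromy, and Hyperelliptic Curves

In this section we fix the setting and bound periodic solutions uniformly in time. We use the reduction $r=-\bar q$ of [20], which gives the upper sign in (1.1). The reduction $r=\bar q$ is carried to it by $x\to-x$, $z\to-z$. By scaling, the period is $1$.

Put $z=\xi^2$ and $f^*(z)=\overline{f(\bar z)}$, and call $f$ *real* if $f^*=f$. A matrix is *symmetric* if it has the form
$$\begin{pmatrix}a(z)&\xi b(z)\\-\xi b^*(z)&a^*(z)\end{pmatrix}.\tag{2.1}$$

Let $c_0=z$, let $c_1,\dots,c_k$ be real Laurent polynomials in $z$, and write $t=(t_0,\dots,t_k)$ with $t_0=x$. A *solution* of these flows is a pair of formal series, $K^0$ in $\xi$ and $K^\infty$ in $\xi^{-1}$, with coefficients smooth on $\mathbb R^{k+1}$. Each series has leading term $\sigma_3$, satisfies $K^2=I$, has $iK$ symmetric, and obeys
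$$\partial_jK=[V_j,K],\qquad V_j=-i[c_jK^0]_{\le0}-i[c_jK^\infty]_{>0}.\tag{2.2}$$
The subscripts select powers of $\xi$. The potential is defined by $K^0_{12}=-2q\xi+O(\xi^3)$. Then
$$V_0=U=\begin{pmatrix}-iz&\xi q_x\\-\xi\bar q_x&iz\end{pmatrix},\qquad V_j+ic_jK^0=O(\xi),\qquad V_j+ic_jK^\infty=O(1).\tag{2.3}$$
The curvature $\partial_lV_j-\partial_jV_l+[V_j,V_l]$ is unchanged if each $V_j$ is replaced by $V_j+ic_jK$. Thus it is $O(\xi)$ at $0$ and $O(1)$ at $\infty$, and it vanishes. This is the zero-curvature hierarchy of [20], with the coefficients of $c_j$ as integration constants.

A solution is *algebro-geometric* if there are a real monic polynomial $R$ of even degree, with $R(0)>0$, and a matrix polynomial $\mathcal V$ whose expansions at $0$ and $\infty$ are $\sqrt R\,K^0$ and $\sqrt R\,K^\infty$, for suitable branches. Then $\partial_j\mathcal V=[V_j,\mathcal V]$. So $q$ solves a stationary equation of the hierarchy, with curve $y^2=R(\xi^2)$.

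**Hypothesis 2.1.** *We have $K^0(x+1)=\Theta K^0(x)\Theta^{-1}$, where $\Theta=e^{i\theta\sigma_3/2}$ and $\theta\in\mathbb R$. The polynomials $c_1,\dots,c_k$ are linearly independent modulo $1$ and $z$.*

Thus $q(x+1)=e^{i\theta}q(x)$. The flows of $1$ and $z$ are phase rotation and translation, so the second condition loses nothing. It is used only in Theorem 4.5.

**Remark 2.2.** Suppose that the curvature vanishes and that $K$ solves the $j$th equation in (2.2). The defect $X$ in another equation then solves the $j$th equation and anticommutes with $K$, so its leading coefficient is off-diagonal. Hence $X=0$ at a pole of $V_j$. For $j=0$, periodicity also forces $X=0$ at $\xi=0$ when $\theta\notin2\pi\mathbb Z$. This gives two sources of solutions.

(i) Equation (1.1) is the flow of $c=z-1+1/(4z)$, with
$$V=U+i\Big(1+\frac{|q|^2}2-\frac1{4z}\Big)\sigma_3+\frac i{2\xi}\begin{pmatrix}0&q\\\bar q&0\end{pmatrix}.$$
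The usual recursions give $K^\infty$ from the $x$-equation and $K^0$ from the $t$-equation, as differential polynomials in $q$. Their first terms give (2.3). So every smooth solution of (1.1) with $q(x+1)=e^{i\theta}q(x)$ satisfies Hypothesis 2.1.

(ii) Let $\theta\notin2\pi\mathbb Z$ and $c\in\mathbb R[1/z]$. Then $\partial_x$ is invertible, and the $x$-equation with $K^2=I$ determines $K^0$ from $q$. The flow is $q_t=i\times(\text{coefficient of }\xi\text{ in }cK^0_{12})$. This is a polynomial ODE in each $H^s$, $s\in\mathbb N$, with right side bounded by $C(\|q\|_{H^1})\|q\|_{H^s}$. Since $\|q_x\|_{L^2}$ is conserved (see below), all smooth data give global solutions. The curvature computation shows that these flows commute. Up to translation and phase rotation, they include (1.1).

Let $\Phi(t,\xi)$ solve $\partial_j\Phi=V_j\Phi$ with $\Phi(0)=I$. Define
$$M=\Theta^{-1}\Phi(x+1)\Phi(x)^{-1},\qquad\Delta=\tfrac12\operatorname{tr}M,\qquad L=i(M-\Delta)=\begin{pmatrix}L_{11}&\xi\beta\\\xi\beta^*&-L_{11}\end{pmatrix}.$$
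The functions $\Delta,L_{11},\beta$ are entire in $z$, and the first two are real. Moreover $L(t)=\Phi L(0)\Phi^{-1}$ and $L^2=1-\Delta^2$.

The Riccati equation of $U$ has the formal solution $\phi=\sum_{l\ge0}\phi_l\xi^{-2l-1}$, where
$$\phi_0=\frac{\bar q_x}{2i},\qquad2i\phi_{l+1}=\phi_{l,x}+q_x\sum_{a+b=l}\phi_a\phi_b.\tag{2.4}$$
The symmetric matrix $T$ with first column $(1,\phi)^{\mathrm T}$ diagonalizes $\partial_x-U$. It gives $K^\infty=T\sigma_3T^{-1}$, with $K^\infty_{12}=iq_x/\xi+\cdots$, and the real series
$$\hat p=z+\frac\theta2+i\int_0^1\xi q_x\phi\,dx=z+\vartheta+O(1/z),\qquad\vartheta=\frac{\theta+\|q_x\|_{L^2}^2}2 .$$
Conjugating by a long truncation of $T$ and applying Gronwall's inequality, we find for every $l$
$$\Delta=\cos\hat p+O(|z|^{-l}e^{|\operatorname{Im}z|}),\qquad L=K^\infty\sin\hat p+O(|z|^{-l}e^{|\operatorname{Im}z|}).\tag{2.5}$$
Here the series are suitably truncated, and the estimates are uniform for $q_x$ in bounded subsets of $C^\infty$. In particular, the coefficients of $\hat p$ are conserved.

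Let $B_N=\{|z+\vartheta|<(N+\frac12)\pi\}$. By Rouché's theorem, for large $N_0$ the zeros of $1-\Delta^2$ outside $B_{N_0}$ are
$$\tau_n\pm\sqrt{s_n},\quad|n|>N_0,\qquad\tau_n,s_n\in\mathbb R,\quad\tau_n=n\pi-\vartheta+O(1/n),\quad s_n=O(n^{-\infty}).$$
The $n$th gap is *open* if $s_n\ne0$. We put
$$D_n=\{|z-\tau_n|<\tfrac12\},\qquad\Gamma_n=\partial D_n,\qquad w_n=\sqrt{(z-\tau_n)^2-s_n}\sim z-\tau_n .$$

By Hypothesis 2.1, $K^0$ commutes with $M$. Hence $L=y^0K^0$, where $y^0$ is a fixed branch of $\sqrt{1-\Delta^2}$, holomorphic near $z=0$. In particular $K^0$ converges near $0$.

**Lemma 2.3.** *For large $N_0$ we have $ns_n\le0$, and $L(t,\tau_n)=0$ if $s_n=0$. The coefficients of $K^0,K^\infty,V_j$ are bounded on $\mathbb R^{k+1}$, with all derivatives. The bounds on the $x$-derivatives of $q$ depend only on the initial datum.*

*Proof.* For real $\xi$ the matrix $L$ is Hermitian, which proves the first sentence for $n>0$. For $|\alpha|=1$ put
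$$P(\xi)=L_{11}+\tfrac i2\xi(\alpha\beta+\bar\alpha\beta^*).$$
For real $\xi$ we have $|P|^2\le1-\Delta^2$. For imaginary $\xi$ the function $P$ is real, and it is nonzero wherever $1-\Delta^2=L_{11}^2-|\xi\beta|^2$ is positive.

Let $n<-N_0$. By (2.5), at $t=0$ the function $P$ has opposite signs at $z=\tau_n\pm\frac12$. These signs persist for all $t$ by continuity. So $s_n\ge0$, and $P$ has a zero $\nu_n\in i\mathbb R_+$ with $|\nu_n^2-\tau_n|\le\sqrt{s_n}$. If $s_n=0$, varying $\alpha$ gives $L(t,\tau_n)=0$.

Let $b_a(\xi)=(\xi-a)/(\xi-\bar a)$ and put
$$\mathcal B=\prod_{n<-N_0}\frac{b_{e_n^+}b_{e_n^-}}{b_{\nu_n}^2}\prod_eb_e .$$
Here $e_n^\pm\in i\mathbb R_+$ are the square roots of $\tau_n\pm\sqrt{s_n}$, and $e$ runs over the other zeros of $1-\Delta(\xi^2)^2$ in the upper half-plane. Both $|e_n^\pm-\nu_n|$ and $\operatorname{Im}e$ decrease rapidly, uniformly in $t$ and $\alpha$.

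The function $\mathcal BP^2/(1-\Delta^2)$ is holomorphic in the upper half-plane and bounded by $1$ on $\mathbb R$. It tends to $1$ on the arcs $\xi^2\in\partial B_N$ as $N\to\infty$. So it is bounded by $1$ throughout.

On the ray $\arg\xi=\pi/4$ we have $\big|\log|\mathcal B|\big|\le C/|\xi|$ for large $\xi$, with $C$ independent of $t$ and $\alpha$. Choose $\alpha$ with $i\alpha q_x=|q_x|$. On the same ray (2.5) gives
$$\log|P^2/(1-\Delta^2)|=\sqrt2\,|q_x|/|\xi|+O(|\xi|^{-2}).$$
Hence $|q_x|\le C$.

By (2.4), the conserved quantity $\int q_x\phi_{2l}\,dx$ is a nonzero multiple of $\|\partial_x^lq_x\|_{L^2}^2$ plus integrals of monomials in $q_x,\bar q_x$ containing at most $2l-1$ derivatives. Integration by parts and the Gagliardo–Nirenberg inequality bound the latter by $C(1+\|q_x\|_{H^l}^{2-1/l})$. So all $x$-derivatives of $q_x$ are bounded, and so are the coefficients of $K^\infty$. The matrix $K^0=L/y^0$ is bounded on a small circle about $0$, which bounds its coefficients. The remaining bounds follow from (2.2). ∎

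At a zero $a$ of $1-\Delta^2$, the order of vanishing of the matrix $L$ does not depend on $t$. Give $a$ the multiplicity
$$\operatorname{ord}_a(1-\Delta^2)-2\operatorname{ord}_aL .$$
The zeros of multiplicity at least two are the *singular points* of $q$. They lie in $B_{N_0}$. Closed gaps and the point $z=0$ have multiplicity zero.

For $N\ge N_0$, let $R_N$ be the real monic polynomial with these zeros in $B_N$. Its degree $2d$ is even. Outside $B_N$ put $y_N=\sqrt{R_N}\sim z^d$. Outside $B_{N_0}$ and the gaps put
$$y=\sqrt{1-\Delta^2}\sim\sin(z+\vartheta),\qquad K=L/y .$$
Then $y_NK$ extends holomorphically over $B_N$. We fix the branch of $y_N$ near $0$ so that this extension equals $y_NK^0$ there.

If only finitely many gaps are open, then for large $N$ the matrix $y_NK$ is entire and of polynomial growth, so $q$ is algebro-geometric. **From now on we assume that infinitely many gaps are open.** We write $\mathcal K$ for the Riemann surface of $\sqrt{1-\Delta^2}$.

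## 3 Abelian Integrals and the Baker–Akhiezer Function

In this section we attach an Abelian integral to each flow and show that the normalized Baker–Akhiezer function is bounded for all times.

Set
$$\rho_n^2=|s_n|^{1/2}+\sup\|L(\tau_n)\|+e^{-|n|}.$$
The supremum is over all potentials with the same $\theta$ and $\Delta$ that obey the bounds of Lemma 2.3. By (2.5), $\rho_n=O(n^{-\infty})$. Enlarge $N_0$ as needed, and let $\mathcal D$ be the complement of $B_{N_0}$ and the discs $|z-\tau_n|<\rho_n$.

On $\mathcal D\cap D_n$, the matrix $K$ differs by $O(\rho_n)$ from a matrix holomorphic in $D_n$. To see this, replace $L$ by $L-L(\tau_n)$ and $w_n$ by $z-\tau_n$. By (2.5) and the maximum principle, $K$ therefore has the asymptotic expansion $K^\infty$ on all of $\mathcal D$, uniformly in $t$.

The symmetric matrix
$$E=(I+K\sigma_3)/\sqrt{2+2K_{11}}=I+O(1/\xi)\tag{3.1}$$
has determinant $1$ and satisfies $K=E\sigma_3E^{-1}$. Hence
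$$\Phi(t)E(0)=E(t)e^{-i\chi(t,z)\sigma_3},\qquad\chi(0,z)=0,\tag{3.2}$$
where $-i\partial_j\chi\,\sigma_3=E^{-1}(V_jE-\partial_jE)$. The function $\chi$ is real and holomorphic on $\mathcal D$. By (2.3), $\partial_j\chi=c_j+O(1)$, with an expansion in powers of $1/z$ that is uniform in $t$.

An *Abelian integral for $c$* is a real holomorphic function $\Omega$ on $\mathcal D$ with the following two properties.

- The difference $\Omega-c$ is bounded.
- $\operatorname{Im}\Omega$ continues to a harmonic function $\ell$ on $\mathcal K\setminus\{z=0\}$, odd under $y\to-y$, with $\ell=\pm\operatorname{Im}c+O(1)$ near the points $z=0$, $y=\pm y^0$.

The quasi-momentum $\Omega_0=p\sim\hat p$, defined by $e^{-ip}=\Delta-iy$, is an Abelian integral for $z$.

**Lemma 3.1.** *Each $c_j$ has an Abelian integral $\Omega_j$ with an asymptotic expansion in powers of $1/z$. The differential $d\Omega_j$ is odd and meromorphic on $\mathcal K$, and holomorphic away from $z=0$. Near $z=0$, $y=y^0$, we have $\Omega_{j,z}=c_j'+O(1)$. Moreover,*
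$$\Omega_j-\omega_{j,n}\in w_n\,\mathcal O(D_n),\qquad\omega_{j,n}\in\mathbb R,\quad\omega_{0,n}=n\pi.\tag{3.3}$$

*Proof.* For $j=0$ this follows from the definition of $p$. Let $j\ge1$. For $P=(z,y)\in\mathcal K$ with $z\ne0$, put
$$h_t(P)=\log\|\Phi(t,\xi)(L(0,\xi)+y)\| .$$
This function is subharmonic, and $|h_t-h_0|\le C|t|$ locally uniformly.

The columns of $\Phi(L(0)\pm y)$ are eigenvectors of the bounded matrix $L(t)$, with eigenvalues $\pm y$. So the angle between these two eigenlines is bounded below where $y\ne0$. Since $\det\Phi=1$, the sum $h_t(z,y)+h_t(z,-y)$ is bounded in $t$ at such points. Near $z=0$, (2.3) gives
$$h_t-h_0=\pm\operatorname{Im}\sum_lt_lc_l+O(|t|),\qquad y=\pm y^0.\tag{3.4}$$

Let $t\to\infty$ along the $t_j$-axis. Along a subsequence, $h_t/t_j$ converges in $L^1_{\rm loc}$ to a subharmonic function $\ell_j$. This function is odd, and therefore harmonic. By (3.4) it has the required behaviour at $z=0$.

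Along a further subsequence, $\chi/t_j$ and the coefficients of its expansion converge. Call the limit $\Omega_j$. By (3.2), on $\mathcal D$ we have
$$h_t(z,\pm y)=\pm\operatorname{Im}\chi+\log|y|+O(1).\tag{3.5}$$
So $\ell_j=\operatorname{Im}\Omega_j$ and $d\Omega_j=2i\partial\ell_j$.

Over an open gap, the preimage of $D_n$ is an annulus, and $\Omega_j$ is single-valued on its boundary circle. Hence $\Omega_j$ extends to the annulus, and its even part is a real constant. This is (3.3). For a closed gap, $\Omega_j$ extends holomorphically to $D_n$. ∎

Write $t\cdot\Omega=\sum_{j=0}^kt_j\Omega_j$ and define the normalized Baker–Akhiezer matrix
$$Y=\Phi(t)E(0)e^{it\cdot\Omega\sigma_3}.$$
It is symmetric and satisfies
$$\det Y=1,\qquad Y(x+1)=\Theta Y(x),\qquad\partial_jY=(V_j+i\Omega_jK)Y.\tag{3.6}$$

**Lemma 3.2.** *For any choice of Abelian integrals $\Omega_1,\dots,\Omega_k$, the matrix $Y$ is bounded for $t\in\mathbb R^{k+1}$ and $z\in\mathcal D$ outside the discs $|z-\tau_n|<\sqrt{\rho_n}$. The bound depends only on the initial datum, and not on the flows.*

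*Proof.* By (3.2) it suffices to bound $u=\operatorname{Im}(\chi-t\cdot\Omega)$. For fixed $t$, the function $u$ is bounded and harmonic on $\mathcal D$, and it vanishes on the real axis. Let $A$ be the supremum of $|u|$ on $\mathcal D\setminus\bigcup D_n$.

Consider
$$v(z)=\max_\pm\Big(h_t-\sum_jt_j\ell_j\Big)(z,\pm y).$$
By (3.4) it is bounded above near $0$, so it is subharmonic in the whole plane. By (3.5), $v=|u|+\log|y|+O(1)$ on $\mathcal D$. The maximum principle for $v$ in $D_n$ gives
$$|u|\le A+C+|\log\rho_n|\qquad\text{on }|z-\tau_n|=\rho_n .$$

In the upper half-plane, the angle subtended by $[a-\rho,a+\rho]$ is harmonic. It equals $\pi/2$ on the semicircle over this interval and is $O(\rho/|z-a|)$ outside it. Using these angles as barriers, we obtain
$$|u(z)|\le\frac{CA}{|z|}+C\sum_n\frac{(A+1+|\log\rho_n|)\rho_n}{|z-\tau_n|},\qquad z\in\mathcal D.\tag{3.7}$$
For a fixed large $N$, this gives $|u|\le A/2+C$ outside $B_N\cup\bigcup D_n$. The maximum principle for $v$ in $B_N$ extends this bound, with a larger $C$, to all of $\mathcal D\setminus\bigcup D_n$. Hence $A\le C$, and (3.7) completes the proof. ∎

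## 4 Isoperiodic Deformations

In this section we replace the infinite family of gaps by a finite one, without changing the period or the frequencies carried by $B_N$.

In $D_n$ put $\zeta=p-n\pi$. The function $\zeta^2=(z-\tau_n)^2+O(1/n)$ is holomorphic and has a single critical point $\lambda_n\in\mathbb R$. Thus
$$\zeta^2=\kappa^2+\gamma_n,\qquad\gamma_n=-s_n(1+o(1)),$$
where $\kappa=z-\tau_n+O(1/n)$ is a holomorphic coordinate vanishing at $\lambda_n$. For an open gap, $\lambda_n$ is the only zero of $w_np_z$ in $D_n$, and it is not a branch point.

Let $\mathcal A$ be the space of real meromorphic functions $f$ on $\mathbb C$ with the following properties.

- $f$ has an asymptotic expansion $\hat f$ in powers of $1/z$ on $\mathcal D$.
- With finitely many exceptions, the poles of $f$ are simple and lie at the points $\lambda_n$ of open gaps.
- $\oint_{\Gamma_n}f\,dp=0$ for all large $|n|$.

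Constants and the functions $\Omega_{j,z}/p_z$ belong to $\mathcal A$. We regard $\hat f$ as a series in $1/p$, write $D=d/dp$, and call a function *flat* if its expansion is zero.

**Lemma 4.1.** *Let $f$ be holomorphic on $\overline{D_n}$, except for a term $b/\kappa$ if the gap is open, and let $\oint_{\Gamma_n}f\,dp=0$. Let $f_+(\zeta)$ be the nonnegative part of its Laurent series in $\zeta$, and put $\|f\|=\max_{\Gamma_n}|f|$. Then, near $|\zeta|=1/3$,*
$$b=\tfrac12\gamma_nf_+'(0)+O(\gamma_n^2\|f\|),\qquad f=f_++\tfrac18\gamma_n^2f_+'(0)\zeta^{-3}+O(|\gamma_n|^3\|f\|).$$

*Proof.* Write $f=b/\kappa+\sum a_l\kappa^l$ and insert
$$\kappa=\zeta-\frac{\gamma_n}{2\zeta}-\frac{\gamma_n^2}{8\zeta^3}+O(\gamma_n^3).$$
The coefficient of $\zeta^{-1}$ is $b-\frac12a_1\gamma_n+O(\gamma_n^2\|f\|)$, and it vanishes. The coefficient of $\zeta^{-3}$ is $\frac12b\gamma_n-\frac18a_1\gamma_n^2+O(|\gamma_n|^3\|f\|)$. The other negative powers contribute $O(|\gamma_n|^3\|f\|)$. Finally, $f_+'(0)=a_1+O(|\gamma_n|\|f\|)$. ∎

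For $f\in\mathcal A$, Cauchy's formula gives $f_+^{(l)}(0)=D^l\hat f(n\pi)+O(n^{-\infty})$, in the sense of truncations.

We use one elementary estimate repeatedly. Suppose that the roots of a polynomial $P$ consist of $O(N)$ points in a fixed disc and a bounded number of points near each $\tau_m$, $|m|\le N$. Then $|P'/P|\le C\log N$ on $D_n$ for $|n|>N$, so
$$\max_{D_n}|P|\le C|n|^C\min_{D_n}|P|,\qquad C\text{ independent of }N.\tag{4.1}$$

**Lemma 4.2.** *(i) Let $N$ be large, let $\epsilon\in\{0,1\}$, and let $f_0$ be a real rational function with poles in $B_N\cup\{\infty\}$. There are unique real summable $\beta_n$, supported on the open gaps, such that*
$$f=f_0+z^{-\epsilon}\sum_{|n|>N}\frac{\beta_n}{z-\lambda_n}$$
*satisfies $\oint_{\Gamma_n}f\,dp=0$ for all $|n|>N$. They obey $\beta_n=O(|\gamma_n||n|^C)$, and $f\in\mathcal A$.*

*(ii) A flat element of $\mathcal A$ is zero.*

*Proof.* (i) We have $\oint_{\Gamma_n}z^{-\epsilon}(z-\lambda_n)^{-1}dp=2\pi i\lambda_n^{-\epsilon}(1+o(1))$. For $g$ holomorphic in $D_n$ we have $\oint_{\Gamma_n}g\,dp=O(|\gamma_n|\|g\|)$. The conditions therefore form a linear system that is a contraction in $\ell^1$ once $\sum_{|n|>N}|\gamma_n|$ is small. The system itself gives the decay.

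(ii) Let $f$ be flat, and let the polynomial $P$ have as roots the poles of $f$ in $B_N$. Then $Pf$ is the sum of its principal parts at the points $\lambda_n$, $|n|>N$. By Lemma 4.1 and (4.1),
$$\sup_{|n|>N}\max_{\Gamma_n}|Pf|\le C\sum_{|n|>N}|\gamma_n||n|^C\cdot\sup_{|n|>N}\max_{\Gamma_n}|Pf| .$$
For large $N$ this forces $f=0$. ∎

The next lemma allows any number of flows to be handled together.

**Lemma 4.3.** *Let $f_j,g_j\in\mathcal A$ for $1\le j\le k$. If $\sum_jD\hat f_j\,D\hat g_j=0$, then*
$$\sum_j\big(D\hat f_j\otimes D\hat g_j+D\hat g_j\otimes D\hat f_j\big)=0 .$$

*Proof.* Put
$$T_{a,b}=\sum_j\big(D^{a+1}\hat f_j\,D^{b+1}\hat g_j+D^{b+1}\hat f_j\,D^{a+1}\hat g_j\big).$$
It suffices to show that all $T_{a,b}$ vanish. Indeed, write the tensor as a matrix in a basis of the span of the $D\hat f_j,D\hat g_j$. The Wronskian matrix of this basis is invertible over the field of formal Laurent series, so the tensor then vanishes.

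Suppose otherwise, and let $\mu$ be the least value of $a+b$ with $T_{a,b}\ne0$. We have
$$T_{a,b}=T_{b,a},\qquad DT_{a,b}=T_{a+1,b}+T_{a,b+1}.$$
So the $T_{a,\mu-a}$ alternate in sign, and $\mu$ is even. By hypothesis, $\mu=2l+2$ with $l\ge0$. The same identities show that $T=T_{0,\mu}$ is nonzero and that $T_{0,\mu+1}$ is a constant multiple of $DT$. Write $T=a_0p^\nu+\cdots$ with $a_0\ne0$ real.

The function $F=\sum_jD^{l+1}f_j\,D^{l+1}g_j$ is flat. It is meromorphic in $z$, and apart from finitely many poles it has only poles of bounded order at the $\lambda_n$. By Lemma 4.1, the negative part of its Laurent series in $\zeta$ at the $n$th gap is
$$\begin{aligned}F_-&=C_0\gamma_n^2\sum_{b=0}^{l+3}\frac{T_{0,l+b}(n\pi)}{b!}\zeta^{b-l-4}+O(\gamma_n^2n^{-\infty})\\&=\gamma_n^2\Big(C_1T(n\pi)\zeta^{-2}+C_2DT(n\pi)\zeta^{-1}+O(n^{-\infty})\Big),\end{aligned}\tag{4.2}$$
with real constants and $C_1\ne0$.

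Take $N$ large. Let $Z\in\mathcal A$ be given by Lemma 4.2(i) with $f_0=z$ and $\epsilon=0$. It is holomorphic in $B_N$ and uniformly close to $z$ there. At the gaps $|n|>N$ we have, uniformly in $N$,
$$Z=Z_++O(\gamma_n^2|n|),\qquad Z_+'(0)=1+O(1/n),\qquad Z_+''(0)=O(1/n).$$
Put $Z_n=Z_+(0)\in\mathbb R$ and
$$P(X)=X^{N'}\prod_a(X-Z(a)),$$
where $a$ runs over the poles of $F$ in $B_N$, with multiplicity. Choose $N'\in\{N,N+1\}$ so that $\deg P-1+\nu$ is even.

The function $FP(Z)Z_z$ is flat and holomorphic outside the discs $D_n$, $|n|>N$. Therefore
$$\sum_{|n|>N}\oint_{\Gamma_n}FP(Z)\,dZ=0.\tag{4.3}$$
Closed gaps contribute zero.

For an open gap, replacing $Z$ by $Z_+$ changes the integral by $O(\gamma_n^2n^{-\infty}|P(Z_n)|)$, by (4.1) and the flatness of $F$. After this replacement only $F_-$ contributes. All roots of the real polynomial $P$ have real parts on the same side of $Z_n$. Hence
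$$|P'(Z_n)/P(Z_n)|\ge N/|Z_n|,\qquad\operatorname{sgn}P'(Z_n)=(\operatorname{sgn}n)^{\deg P-1}.$$
The term containing $P'$ thus dominates, and (4.2) gives
$$\oint_{\Gamma_n}FP(Z)\,dZ=2\pi i\,C_1a_0\gamma_n^2(n\pi)^\nu P'(Z_n)(1+o(1))$$
as $N\to\infty$, uniformly in $|n|>N$. After division by $2\pi i$, the leading terms are real, nonzero and all of the same sign. There are open gaps with $|n|>N$, so this contradicts (4.3). ∎

We now move the gaps. The function $y_Np_z$ is holomorphic in $B_N$, and it has $d$ zeros there by the argument principle. Let $S$ be the real monic polynomial with these zeros, and put
$$e=y_Np_z/S,\qquad W=zy_N/S .$$
Then $e$ is holomorphic and nonzero in $B_N$. Also
$$\frac Wz=\frac{y_{N_0}}{S_{N_0}}\prod_{N_0<|m|\le N}\frac{w_m}{z-\lambda_m},$$
where $S_{N_0}$ denotes $S$ for $N=N_0$. So $|W/z|$ is bounded above and below on the discs $D_n$, $|n|>N$, uniformly in $N$.

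Consider real parameters $\tau'=(\tau_n')$ and $s'=(s_n')$, indexed by $|n|>N$, with $s_n'=0$ at closed gaps. They range over a small neighbourhood of $(\tau,s)$ for the norms
$$\sup_n|\tau_n'-\tau_n|,\qquad\|s'-s\|=\sum_{s_n\ne0}|s_n'-s_n|\,|s_n|^{-1/2}.$$
Put $w_n'=\sqrt{(z-\tau_n')^2-s_n'}$.

From now on $[\,\cdot\,]_\pm$ are the Cauchy projections on $\Gamma_n$ in the variable $z$. Let $\mathcal G$ be the space of sums $g=\sum_{|n|>N}g_n$, where each $g_n$ is real, holomorphic outside $D_n$ and zero at $\infty$. Its norm is $\sum|n|\max_{\Gamma_n}|g_n|$. Such a $g$ is holomorphic in $B_N$ and is $O(1/z)$ outside the discs.

**Lemma 4.4.** *Let $N$ be large. Let $F$ be real and holomorphic near each $\Gamma_n$, with polynomial growth and with $[F/W]_-=O(n^{-\infty})$. There are unique $g\in\mathcal G$ and $\omega_n'\in\mathbb R$ such that*
$$F+Wg-\omega_n'\in w_n'\,\mathcal O(D_n)\quad\text{on }\Gamma_n,\qquad|n|>N.\tag{4.4}$$
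*They depend analytically on $(\tau',s')$. For $F=\Omega_j$ we have $|\omega_n'|\le C|n|^C$, uniformly in $N$.*

*Proof.* For $f$ holomorphic in $D_n$, put
$$\omega(f)=\oint_{\Gamma_n}\frac{f\,dz}{w_n'}\Big/\oint_{\Gamma_n}\frac{dz}{Ww_n'},\qquad f^\sharp=-w_n'\Big[\frac{f-\omega(f)/W}{w_n'}\Big]_- .$$
This is the unique pair for which $f^\sharp$ is holomorphic outside $D_n$, vanishes at $\infty$, and satisfies $f+f^\sharp-\omega/W\in w_n'\mathcal O(D_n)$. It is analytic in $(\tau_n',s_n')$, and $f^\sharp=0$ when $s_n'=0$. Hence
$$\|f^\sharp\|\le C|s_n'|\|f\|,\qquad|\omega(f)|\le C|n|\|f\| .$$
Condition (4.4) is equivalent to
$$g_n=f_n^\sharp-[F/W]_-,\qquad\omega_n'=\omega(f_n),\qquad f_n=[F/W]_++\sum_{m\ne n}g_m .$$
For large $N$ this is a contraction in $\mathcal G$, with constants independent of $N$. ∎

**Theorem 4.5.** *For every large $N$ there are parameters with $|\tau_n'-\tau_n|<1/8$, with $s_n'$ between $0$ and $2s_n$, and with only finitely many $s_n'$ nonzero, having the following property. Let $\Omega_j'=\Omega_j+Wg^{(j)}$ and $\omega_{j,n}'$ be given by Lemma 4.4. Then $\omega_{0,n}'=n\pi$, and for $0\le j\le k$ the function $(\Omega_j'-\Omega_j)/(zy_N)$ extends holomorphically to $B_N$.*

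*Proof.* The last condition says that $S$ divides $g^{(j)}$ in $B_N$. At $(\tau,s)$ all $g^{(j)}$ vanish, by (3.3).

*Step 1: the period.* Apply the formulas of Lemma 4.4 to $p-n\pi$ on $\Gamma_n$. They show that $(\omega_{0,n}'-n\pi)_n$ is an analytic map into $\ell^\infty$, and that
$$\omega_{0,n}'-n\pi=(Wf_n)(\tau_n')+O(|s_n'||n|^C).$$
At the base point, its derivative in $\tau'$ is
$$I+O(1/N)+O\Big(\sum_{|n|>N}|s_n||n|^C\Big).$$
So the equations $\omega_{0,n}'=n\pi$ define $\tau'$ as an analytic function of $s'$. It remains to find zeros of
$$\mathcal M(s')=\big(g^{(j)}\bmod S\big)_{0\le j\le k}\in\mathbb R^{(k+1)d}.$$
We shall show that $d\mathcal M(s)$ is onto.

*Step 2: tangent vectors.* Fix an open gap $l$ with $|l|>N$, and put
$$v(z)=\frac{W^2}{z(z-\lambda_l)} .$$
Move each point $a=\tau_n\pm\sqrt{s_n}$ with velocity $\dot a=v(a)$. Then $\dot\tau$ is bounded and $\dot s_n=O(s_n)$, so this is an admissible direction. The function $(w_n^2)^{\displaystyle\cdot}+v(w_n^2)_z$ is divisible by $w_n^2$ near both of these points.

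Write $\Omega_j=\omega_{j,n}+w_nH$. The linearization of (4.4) is
$$\dot\Omega_j-\dot\omega_{j,n}-\dot w_nH\in w_n\mathcal O(D_n),\qquad\dot\Omega_j\in W\mathcal G,\tag{4.5}$$
and it has a unique solution by Lemma 4.4. For $j=0$ the solution is
$$\dot p=-vp_z=-\frac{We}{z-\lambda_l},\qquad\dot\omega_{0,n}=0 .$$
Here we use the divisibility just noted and the fact that $p_z(\lambda_l)=0$. Thus this direction preserves the period.

*Step 3: the variation.* For a real polynomial $A$ of degree less than $d$, apply Lemma 4.2(i) with $f_0=A/(zS)$ and $\epsilon=1$. We obtain $g_A\in\mathcal A$ with $g_A=O(z^{-2})$. Put $\eta_A=p_zg_A$. Then $w_n\eta_A$ is holomorphic in $D_n$ and $\oint_{\Gamma_n}\eta_A\,dz=0$. For $g\in\mathcal G$,
$$\oint_{\partial B_N}Wg\,\eta_A\,dz=\oint_{\partial B_N}\frac{geA}S\,dz.\tag{4.6}$$
Up to the factor $2\pi i$, these are all the real linear functionals of $g\bmod S$.

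Suppose that $d\mathcal M(s)$ is not onto. Then there are $A_0,\dots,A_k$, not all zero, such that for every direction of Step 2
$$\sum_{j=0}^k\oint_{\partial B_N}\dot\Omega_j\,\eta_{A_j}\,dz=0.\tag{4.7}$$
The term $j=0$ equals $2\pi i\,Q(\lambda_l)$, where the rational function $Q$ is the sum of the principal parts of $e^2A_0/S$ in $B_N$.

For $j\ge1$ the integrand is $O(z^{-2})$, so we may move the contour to the circles $\Gamma_n$. By (4.5), the function $(\dot\Omega_j-\dot\omega_{j,n})\eta_{A_j}$ has poles in $D_n$ only at the branch points. Its residues there are opposite to those of $v\Omega_{j,z}\eta_{A_j}$. Put
$$\Xi=\frac{W^2}z\sum_{j\ge1}\Omega_{j,z}\eta_{A_j},$$
and let $\Xi_-$ be the sum of the principal parts of $\Xi$ at the branch points outside $B_N$. The terms $j\ge1$ of (4.7) then add up to $-2\pi i\,\Xi_-(\lambda_l)$.

The function $\Xi-\Xi_-+Q$ is holomorphic outside $B_N$ and has polynomial growth, so it is meromorphic at $\infty$. By (4.7), it agrees with $\Xi$ at $\lambda_l$ for every open gap $|l|>N$.

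*Step 4: nondegeneracy.* Let $f_j=\Omega_{j,z}/p_z$ and $g_j=g_{A_j}$. Since $p_z^2=\kappa^2\kappa_z^2/(\kappa^2+\gamma_l)$, Lemma 4.1 gives
$$\Xi(\lambda_l)=\frac{\gamma_l}4\,\frac{W^2\kappa_z^2}z\Big|_{\lambda_l}\Big(\sum_{j\ge1}D\hat f_j\,D\hat g_j(l\pi)+O(l^{-\infty})\Big).\tag{4.8}$$
This decreases rapidly along an infinite sequence. A function meromorphic at $\infty$ with such values is zero. Hence $\Xi(\lambda_l)=0$, and (4.8) gives $\sum_{j\ge1}D\hat f_jD\hat g_j=0$. So Lemma 4.3 applies.

We claim that the $D\hat f_j$ are linearly independent modulo the span of the $D\hat g_j$. By Lemma 4.2(ii), a relation among them gives an identity
$$\sum_{j\ge1}\alpha_j\Omega_{j,z}+\alpha_0p_z+\eta_A=0 .$$
Now $\eta_A$ is $O(z^{-2})$ at $\infty$ and $O(1/z)$ at $0$. Comparing principal parts at both points shows that $\sum\alpha_jc_j+\alpha_0z$ is constant. Hypothesis 2.1 gives $\alpha_j=0$, which proves the claim.

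Lemma 4.3 now yields $D\hat g_j=0$ for all $j\ge1$. Since $g_j=O(z^{-2})$, each $g_j$ is flat and hence zero. So $A_j=0$ for $j\ge1$. Then $\Xi=0$, hence $Q=0$ and $A_0=0$. This contradiction shows that $d\mathcal M(s)$ is onto.

*Step 5: truncation.* Finite sequences are dense for our norm. So $d\mathcal M(s)$ is already onto on the coordinates of some finite set $J$ of open gaps. Replace $s_n$ by $0$ for $|n|>N_1$. This changes $s$ by $\sum_{|n|>N_1}|s_n|^{1/2}$, which tends to $0$ as $N_1\to\infty$. By the implicit function theorem, a correction supported on $J$ and tending to $0$ restores $\mathcal M=0$. For large $N_1$ the stated inequalities hold. ∎

## 5 Algebro-Geometric Solutions

In this section we construct solutions on the deformed curves, and then show that the number of flows must be finite.

**Theorem 5.1.** *Assume Hypothesis 2.1. There are algebro-geometric solutions $q_N$ of the same flows, smooth on $\mathbb R^{k+1}$ and satisfying Hypothesis 2.1 with the same period and the same $\theta$, such that*
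$$\lim_{N\to\infty}\ \sup_{t\in\mathbb R^{k+1}}|\partial^\alpha(q_N-q)(t)|=0\qquad\text{for every multi-index }\alpha .$$
*The multiple roots of the polynomial defining the curve of $q_N$ are exactly the singular points of $q$.*

*Proof.* If only finitely many gaps are open, take $q_N=q$. Otherwise take the data of Theorem 4.5 and put $\delta_j=\Omega_j'-\Omega_j$. These functions are bounded outside the discs.

*Local models.* Since $s_n'\tau_n\le0$, the function $b_n=\sqrt{-s_n'/z}$ is real and holomorphic in $D_n$. Put
$$K_n=\frac1{w_n'}\begin{pmatrix}z-\tau_n'&\xi b_n\\\xi b_n&-(z-\tau_n')\end{pmatrix}.$$
Then $K_n^2=I$. Define $E_n$ from $K_n$ by (3.1), so that $E_n=I+O(|s_n'|^{1/2})$ on $\Gamma_n$. Let $\theta_n=\sum_jt_j\omega_{j,n}'$.

We apply Cauchy projections to a symmetric matrix by applying them to $a$ and $b$ in (2.1). By Lemma 3.2 and Cauchy's formula on $|z-\tau_n|=\sqrt{\rho_n}$, we have $[Y]_-=O(\sqrt{\rho_n})$ on $\Gamma_n$. Therefore
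$$Y_n=[Y]_+\big/\sqrt{\det[Y]_+}$$
is symmetric, holomorphic in $D_n$, and has determinant $1$. On $\Gamma_n$ define
$$J_n=Y_n\,e^{-i\theta_n\sigma_3}E_ne^{i\theta_n\sigma_3}\,Y^{-1}.$$
By (3.6), Lemma 2.3 and the bound on $\omega_{j,n}'$,
$$\|\partial^\alpha(J_n-I)\|\le C_\alpha|n|^{C_\alpha}\sqrt{\rho_n},\tag{5.1}$$
uniformly in $t$ and $N$. Since $\omega_{0,n}'=n\pi$, we also have $J_n(x+1)=\Theta J_n(x)\Theta^{-1}$.

*The Riemann–Hilbert problem.* We solve
$$G_n=I+\sum_{m\ne n}[G_m(J_m-I)]_--[G_n(J_n-I)]_+,\qquad|n|>N,$$
where each bracket is the projection on the corresponding circle. By (5.1), for large $N$ this is a contraction on symmetric matrices with norm $\sup_n\|G_n\|_{L^2(\Gamma_n)}$. The factors $\xi$ cause no loss, because $|n|^{1/2}\le C|m|^{1/2}|n-m|$ for $m\ne n$.

Put $G=I+\sum_m[G_m(J_m-I)]_-$. Then $G$ is holomorphic outside the discs, $G_n$ is holomorphic in $D_n$, and $G=G_nJ_n$ on $\Gamma_n$. Moreover $G=I+O(1/\xi)$ at $\infty$, and $\det G=1$ by Liouville's theorem. Uniqueness gives $G(x+1)=\Theta G(x)\Theta^{-1}$.

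The matrix $G|_{\xi=0}$ is diagonal and unitary. Multiply $G$ and all $G_n$ on the left by its inverse. Then $G_{12}=b(t)\xi+O(\xi^3)$ and $G|_{\xi=0}=I$. Differentiating the contraction and using (5.1), we obtain
$$\sup_t|\partial^\alpha b|\le C_\alpha\sum_{|n|>N}|n|^{C_\alpha}\sqrt{\rho_n}.\tag{5.2}$$

*The new solution.* Put $\Psi=GYe^{-it\cdot\Omega'\sigma_3}$. Then
$$V_j':=(\partial_j\Psi)\Psi^{-1}=(\partial_jG)G^{-1}+G(V_j-i\delta_jK)G^{-1},\tag{5.3}$$
and $K':=\Psi\sigma_3\Psi^{-1}=GKG^{-1}$.

By Theorem 4.5, $\delta_jK=(\delta_j/y_N)(y_NK)$ is holomorphic in $B_N$ and is $O(z)$ at $0$. So $V_j'$ extends to $B_N$, with a pole only at $0$. On $\Gamma_n$,
$$\Psi=G_nY_ne^{-i\theta_n\sigma_3}\exp\Big(-i\sum_jt_j(\Omega_j'-\omega_{j,n}')K_n\Big)E_n .$$
By (4.4), all factors except $E_n$ are holomorphic and invertible in $D_n$. Since $E_n$ does not depend on $t$, both $V_j'$ and $w_n'K'$ extend holomorphically to $D_n$. So does $K'$ when $s_n'=0$.

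All these functions have polynomial growth. Hence each $V_j'$ is a Laurent polynomial, and $\sqrt R\,K'$ is a polynomial, where
$$R=R_N\prod_{s_n'\ne0}\big((z-\tau_n')^2-s_n'\big).$$

Let $K'^{\,0}=GK^0G^{-1}$, and let $K'^{\,\infty}$ be the expansion of $K'$ at $\infty$. Both have leading term $\sigma_3$ and satisfy $\partial_jK'=[V_j',K']$. By (2.3) and (5.3),
$$V_j'+ic_jK'^{\,0}=O(\xi),\qquad V_j'+ic_jK'^{\,\infty}=O(1).$$
These two conditions say that $V_j'$ is given by (2.2). We have thus constructed an algebro-geometric solution satisfying Hypothesis 2.1.

The coefficient of $\xi$ in $GK^0G^{-1}$ shows that its potential is $q_N=q+b$. The convergence follows from (5.2). The roots added to $R_N$ are simple, which proves the last assertion. ∎

**Theorem 5.2.** *Let $\theta\notin2\pi\mathbb Z$. Let $q_0$ and $v_0$ be smooth initial data of period $1$ with phase $\theta$. Suppose that $v_0$ is algebro-geometric and $q_0$ is not. For every $\varepsilon>0$ there is $c\in\mathbb R[1/z]$ whose flow fixes $v_0$ and carries $q_0$, at time $1$, to a function $q_1$ with $\sup|q_1+q_0|<\varepsilon$.*

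*Consequently the supremum of $|q-v|$ over all flows, times and positions is at least $\sup|q_0|$.*

*Proof.* Let $\mathcal V$ be the polynomial Lax matrix of $v_0$, with $\mathcal V=y_vK^0$ near $0$ and $\deg y_v^2=2d_v$. Suppose that
$$\operatorname{res}_0\frac{cA}{zy_v}=0\qquad\text{whenever }\deg A<d_v.\tag{5.4}$$
Then $c/y_v=a+O(z)$, where $a$ involves only powers $z^{-m}$ with $m\ge d_v$. The matrix $V$ of this flow at $v_0$ is therefore $-ia\mathcal V$. It solves the stationary equation, so the flow fixes $v_0$.

Now take $N$ large, and let $\eta_A$ be the functions of Step 3 above, formed from $q_0$. Suppose that $\tilde c\in\mathbb R[1/z]$ satisfies
$$\operatorname{res}_0\tilde c\,\eta_A=0\qquad\text{whenever }\deg A<d.\tag{5.5}$$
We show that its flow moves $q_0$ very little.

Let $a$ be the principal part of $\tilde c/(zy_N)$ at $0$. Write $Sa=a_-+a_+$, where $a_-$ is a principal part at $0$ and $a_+$ is a polynomial. Lemma 4.4, with the original gaps and $F=Wa_-$, gives a bounded function
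$$\Omega=W(a_-+g)=zy_N\Big(a+\frac{g-a_+}S\Big).$$
The integrals of $\Omega\eta_A$ over all $\Gamma_n$ vanish, and hence so does the integral over $\partial B_N$. With (5.5) this gives
$$\oint_{\partial B_N}\frac{(g-a_+)eA}S\,dz=0\qquad\text{for all }A,$$
so $S$ divides $g-a_+$. Thus $\Omega/y_N$ is holomorphic in $B_N\setminus\{0\}$, and $\Omega=\tilde c+O(z)$ at $0$. In particular, $\Omega$ is an Abelian integral for $\tilde c$.

Form $Y$ with this integral, and put $G=Y(x,t_1)Y(x,0)^{-1}$. Then $\partial_1G=(V_1+i\Omega K)G$. The coefficient is holomorphic in $B_N$ and vanishes at $\xi=0$. So $G$ is holomorphic in $B_N$, equals $I$ at $0$, and conjugates $K^0(x,0)$ to $K^0(x,t_1)$. It follows that
$$q(x,t_1)-q_0(x)=(G_{12}/\xi)\big|_{z=0}.$$
By Lemma 3.2 and Cauchy's formula on the circles $|z-\tau_n|=\sqrt{\rho_n}$,
$$|q(x,t_1)-q_0(x)|\le C\sum_{|n|>N}\sqrt{\rho_n},$$
with $C$ independent of $\tilde c$ and $N$. This is less than $\varepsilon$ for large $N$.

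The functionals of $c$ in (5.4) and (5.5) are linearly independent. Otherwise some nonzero $\eta_A$ would coincide near $0$ with a rational multiple of $1/y_v$, and $\eta_A^2$ would be rational. But $\eta_A^2$ has odd order at infinitely many branch points.

We may therefore choose $c$ satisfying (5.4) such that $\tilde c=c-\pi/2$ satisfies (5.5). The constant $\pi/2$ generates $q\mapsto e^{-i\pi t}q$, so $\sup|q_1+q_0|<\varepsilon$. Finally,
$$\sup|q_0-v_0|+\sup|q_1-v_0|\ge2\sup|q_0|-\varepsilon,$$
which gives the last assertion. ∎

**Remark 5.3.** (i) By Remark 2.2, Theorem 5.1 applies to every smooth solution of (1.1) that is periodic up to a phase. For $\theta\notin2\pi\mathbb Z$, it applies to the solution issuing from any smooth initial datum.

(ii) If $q$ has no singular points, all the approximating curves are nonsingular. This is the class of curves treated by theta function methods [2, 20]. Otherwise the singular points are retained exactly.

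(iii) The proof uses $C^\infty$ regularity, and it gives no bound on the genus in terms of the error.

## References

[1] H. Bahouri and G. Perelman, Global well-posedness for the derivative nonlinear Schrödinger equation on the circle, arXiv:2609.10005, (2026).

[2] E. D. Belokolos, A. I. Bobenko, V. Z. Enol'skii, A. R. Its and V. B. Matveev, Algebro-Geometric Approach to Nonlinear Integrable Equations, Springer, Berlin, (1994).

[3] G. Biondini, G. Kovačič, A. Tovbis, Z. Wolski and Z. Zhang, Spectral theory for non-self-adjoint Dirac operators with periodic potentials and inverse scattering transform for the focusing nonlinear Schrödinger equation with periodic boundary conditions, arXiv:2505.04790, (2025).

[4] P. Deift and X. Zhou, A steepest descent method for oscillatory Riemann–Hilbert problems, Ann. of Math. 137, 295–368, (1993).

[5] P. Djakov and B. Mityagin, 1D Dirac operators with special periodic potentials, arXiv:1007.3234, (2010).

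[6] B.-F. Feng, W. Tang and G.-F. Yu, Asymptotic analysis of N-elliptic localized solutions for the Fokas–Lenells equation, arXiv:2607.06409, (2026).

[7] A. S. Fokas, On a class of physically important integrable equations, Physica D 87, 145–150, (1995).

[8] A. S. Fokas and A. A. Himonas, Well-posedness of an integrable generalization of the nonlinear Schrödinger equation on the circle, Lett. Math. Phys. 96, 169–189, (2011).

[9] P. G. Grinevich, Approximation theorem for the self-focusing nonlinear Schrödinger equation and for the periodic curves in $\mathbb R^3$, Physica D 152–153, 20–27, (2001).

[10] P. G. Grinevich and M. U. Schmidt, Period preserving nonisospectral flows and the moduli space of periodic solutions of soliton equations, Physica D 87, 73–98, (1995).

[11] R. Johnson and J. Moser, The rotation number for almost periodic potentials, Comm. Math. Phys. 84, 403–438, (1982).

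[12] I. M. Krichever, Perturbation theory in periodic problems for two-dimensional integrable systems, Soviet Sci. Rev. C 9, (1992).

[13] S. Klein and M. Kilian, On closed finite gap curves in spaceforms I, SIGMA 16, 011, (2020).

[14] B. M. Levitan, Approximation of infinite-zone potentials by finite-zone potentials, Math. USSR-Izv. 20, 55–87, (1983).

[15] J. Lenells and A. S. Fokas, On a novel integrable generalization of the nonlinear Schrödinger equation, Nonlinearity 22, 11–27, (2009).

[16] V. A. Marchenko and I. V. Ostrovskii, Approximation of periodic by finite-zone potentials, Selecta Math. Soviet. 6, 101–136, (1987).

[17] K. T.-R. McLaughlin and P. V. Nabelek, A Riemann–Hilbert problem approach to periodic infinite gap Hill's operators and the Korteweg–de Vries equation, arXiv:1810.07818, (2018).

[18] O. C. Wright III, Some homoclinic connections of a novel integrable generalized nonlinear Schrödinger equation, Nonlinearity 22, 2633–2643, (2009).

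[19] O. C. Wright III, Maximal amplitudes of hyperelliptic solutions of the derivative nonlinear Schrödinger equation, Stud. Appl. Math. 144, (2020).

[20] P. Zhao, E. Fan and Y. Hou, Algebro-geometric solutions and their reductions for the Fokas–Lenells hierarchy, J. Nonlinear Math. Phys. 20, 355–393, (2013).
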